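\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}

\title{A short construction of linked tree-cut decompositions\\
displaying undominated edge-ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Pitz and Real that the undominated
edge-ends of any graph can be displayed by a rooted tree-cut decomposition that
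is linked, componental and of finite adhesion.

Once ties between finite cuts are broken by a well-ordering of the edges, the
minimum cuts around edge-ends inside any given vertex set are unique and
nested. The decomposition is built from these cuts alone. The only
graph-theoretic results we assume are Menger's theorem and K\H{o}nig's lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

Wollan's tree-cut decompositions \cite{Wollan} split a graph in a tree-like way
along edge cuts. Such a decomposition is \emph{linked} if, roughly, every
bottleneck between two of its cuts is matched by a cut of the decomposition
lying between them. This notion goes back to work of Thomas \cite{Thomas} on
tree-decompositions, and Giannopoulou, Kwon, Raymond and Thilikos \cite{GKRT}
carried it over to tree-cut decompositions of finite graphs. For infinite
graphs, linked tree-decompositions that display ends were constructed by
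Albrechtsen, Jacobs, Knappe and Pitz \cite{AJKP} and by Albrechtsen, Pitz and
Schaut \cite{APS}. Pitz and Real \cite{PR} recently obtained a counterpart for
edge cuts and edge-ends. Here we give a simpler proof of their theorem.

\subsection{The main result}\label{subsec:main}
Graphs may have any cardinality and any number of parallel edges. For a set $X$
of vertices, its \emph{boundary} $\delta(X)$ consists of the edges joining $X$
to its complement. A \emph{rooted tree-cut decomposition} $(T,\cV)$ of $G$
assigns a possibly empty \emph{bag} $V_t\subseteq V(G)$ to each node $t$ of a
rooted tree $T$, so that each vertex of $G$ lies in exactly one bag. Put
$C_t:=\bigcup_{s\ge t}V_s$, where $\le$ is the tree-order. The \emph{adhesion
set} of an edge $st$ of $T$ with $s<t$ is $\delta(C_t)$. The decomposition
\begin{itemize}
\item has \emph{finite adhesion} if all its adhesion sets are finite;
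\item is \emph{componental} if each node $t$ other than the root has a
  non-empty and connected graph $G[C_t]$;\footnote{In \cite{PR} this is also
  asked of the root. There it just says that $G$ is connected, as is assumed in
  the construction in \cite[Section~5.3]{PR}. So the two definitions agree for
  connected graphs, and ours makes the theorem true for disconnected graphs as
  well.}
\item is \emph{linked} if, whenever $t_0<t_1<\dots<t_n$ is a path in $T$ with
  $n\ge1$, the cuts $\delta(C_{t_1})$ and $\delta(C_{t_n})$ are joined by
  $\min_{1\le i\le n}|\delta(C_{t_i})|$ edge-disjoint paths of $G$, each having
  its first edge in the former cut and its last edge in the latter.
\end{itemize}
Edge-ends, and what it means to display them, are recalled in
Section~\ref{sec:prelims}.

\begin{theorem}[Pitz and Real {\cite[Theorem~1.1]{PR}}]\label{Main}
For every graph $G$ there is a rooted tree-cut decomposition of finite adhesion
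which is linked and componental, and which displays the set of undominated
edge-ends of $G$.
\end{theorem}

Without linkedness, the result comes from a decomposition theorem of Kurkofka
\cite{Kurkofka}; see Pitz \cite{Pitz} for an elementary proof and for the
statement about edge-ends. Linkedness is what allows Pitz and Real to read off
the edge-degrees of the undominated edge-ends, and to recover theorems of
Thomassen \cite{Thomassen} and of Bruhn and Stein \cite{BruhnStein} on locally
finite graphs.

\subsection{Comparison with earlier work}\label{subsec:comparison}
The only previous proof of Theorem~\ref{Main} that we know of is the one in
\cite{PR}. It characterises the regions whose boundary edges extend to
edge-disjoint rays of one edge-end, and uncrosses such regions by a double
induction that reroutes these rays. A transfinite algorithm then selects
regions of small boundary. At each node of the tree this algorithm is run, its
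output is contracted, the unlinked theorem is applied to the contracted graph,
and the algorithm is run again inside the resulting regions.

We replace the size of a cut by a finer, well-ordered weight. Inside a given
vertex set, there is then at most one lightest set around each edge-end, and
these sets are nested by submodularity alone. So no selection algorithm and no
families of rays are needed. The same nested families also provide the disjoint
regions for which \cite{PR} uses the unlinked theorem, so that theorem is
reproved here rather than assumed.

The outer scheme of our proof is that of \cite{PR}, which in turn builds on
\cite{AJKP}: construct the tree level by level, keep regions of small boundary
intact, and check linkedness by following one edge-end. The argument about
unions of chains in Lemma~\ref{Nested} is that of \cite[Lemma~5.3]{PR}, and the
trimming step in Lemma~\ref{Successors} resembles the adjustment of envelopes
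in \cite[Section~4]{APS}. The idea of breaking ties is not new either. Nested
minimum cuts go back to Gomory and Hu \cite{GH}, and Robertson and Seymour
\cite{RS} use tie-breakers to obtain nested separations of finite graphs.
Well-ordered norms on the cuts of an infinite graph appear in work of Bergman
\cite{Bergman} and Bowditch \cite{Bowditch}; for nested minimum cuts between
edge-ends, see Dunwoody \cite{Dunwoody}.

\subsection{How this paper is organised}
Section~\ref{sec:prelims} fixes terminology. Section~\ref{sec:light} introduces
the weights and shows that lightest sets are nested. In Section~\ref{sec:proof}
we find the successors of a single node and then assemble the decomposition.

\section{Preliminaries}\label{sec:prelims}

\subsection{Edge-connectivity and edge-ends}
Let $G=(V,E)$ be a graph. The subsets of $V$ with finite boundary are closed
under complements, finite unions and finite intersections. A \textbf{region} is
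a non-empty set of finite boundary that induces a connected subgraph. Two sets
are \textbf{nested} if they are disjoint or one includes the other.

We use the edge version of Menger's theorem. Since $k$ is finite, it holds for
infinite graphs just as for finite ones; see
\cite[Sections~3.3 and~8.4]{Diestel}.

\begin{theorem}[Menger]\label{Menger}
Let $Y\subseteq Z\subseteq V$ and $k\in\mathbb N$. If $|\delta(X)|\ge k$
whenever $Y\subseteq X\subseteq Z$, then $G$ contains $k$ edge-disjoint paths
from $V\setminus Z$ to $Y$.
\end{theorem}

We also use K\H{o}nig's lemma: an infinite, connected, locally finite graph
contains a ray.

Call two rays equivalent if, for each finite $F\subseteq E$, they have tails in
the same component of $G-F$. The equivalence classes are the \textbf{edge-ends}
of $G$ \cite{HLS}. An edge-end $\omega$ \textbf{lives in} a set $X\subseteq V$,
and $X$ is an \textbf{$\omega$-set}, if $\delta(X)$ is finite and the rays of
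$\omega$ have tails in $X$. If $\delta(X)$ is finite, then $\omega$ lives in
exactly one of $X$ and $V\setminus X$. The intersection of two $\omega$-sets is
an $\omega$-set, and so is every superset of an $\omega$-set that has finite
boundary. Consequently, if finitely many sets of finite boundary cover an
$\omega$-set, then $\omega$ lives in one of them.

An edge-end $\omega$ is \textbf{undominated} if each vertex can be separated
from it by finitely many edges, that is, if each vertex is avoided by some
$\omega$-set. Taking intersections, we see that $C\setminus S$ then includes an
$\omega$-set whenever $C$ is an $\omega$-set and $S$ is finite.

\subsection{Tree-cut decompositions}
Let $(T,\cV)$ be a rooted tree-cut decomposition of finite adhesion. The ends
of $T$ correspond to its \textbf{rooted rays}, those starting at the root. An
edge-end of $G$ \textbf{lives in} the rooted ray $t_0t_1\dots$ if it lives in
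every $C_{t_n}$. As distinct successors $s,s'$ of a node satisfy
$C_s\cap C_{s'}=\emptyset$, no edge-end lives in two rooted rays. The
decomposition \textbf{displays} a set $\Psi$ of edge-ends if each member of
$\Psi$ lives in a rooted ray, and in each rooted ray there lives exactly one
edge-end, which belongs to $\Psi$.

It suffices to prove Theorem~\ref{Main} for connected graphs. Indeed, given
decompositions of the components of $G$, join their roots to a new root with an
empty bag. The new adhesion sets are empty, so they impose no linkedness
condition, and the undominated edge-ends of $G$ are those of its components.
\emph{From now on, $G=(V,E)$ is non-empty and connected.}

\section{Light regions and submodularity}\label{sec:light}

Fix a well-ordering of $E$, and let $\Gamma$ be the additive group of finitely
supported functions $E\to\mathbb Z$. For distinct $f,g\in\Gamma$, put $f<g$ if
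\begin{itemize}
\item $\sum_e f(e)<\sum_e g(e)$, or
\item these sums are equal, and $f(e)<g(e)$ for the last edge $e$ at which $f$
  and $g$ differ.
\end{itemize}
This is a linear order. It is invariant under translation, so inequalities can
be added, and it extends the pointwise order. The \textbf{weight}
$w(X)\in\Gamma$ of a set $X\subseteq V$ of finite boundary is the indicator
function of $\delta(X)$.

\begin{lemma}\label{Weights}
The set of weights is well-ordered, and the following hold for all sets $X,Y$
of finite boundary.
\begin{enumerate}
\item\label{W1} If $|\delta(X)|<|\delta(Y)|$, then $w(X)<w(Y)$. If
  $\delta(X)\subseteq\delta(Y)$, then $w(X)\le w(Y)$.
\item\label{W2} Both $w(X\cap Y)+w(X\cup Y)$ and
  $w(X\setminus Y)+w(Y\setminus X)$ are at most $w(X)+w(Y)$.
\item\label{W3} If $w(X)=w(Y)$ and $X\cap Y\ne\emptyset$, then $X=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cuts are compared first by size. If we list the edges of each cut of size $k$
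in decreasing order, then these cuts are compared by the lexicographic order on
$E^k$, which is a well-order. Hence the weights are well-ordered.

Item (\ref{W1}) is immediate. The two standard inequalities in (\ref{W2}) hold
at each edge separately, and therefore in $\Gamma$. In (\ref{W3}), the
symmetric difference $X\triangle Y$ has boundary
$\delta(X)\triangle\delta(Y)=\emptyset$ and is not all of $V$. As $G$ is
connected, it is empty.
\end{proof}

Let $U\subseteq V$ be any set, possibly of infinite boundary, and let $\omega$
be an undominated edge-end such that $U$ includes an $\omega$-set. Any two
$\omega$-sets meet, so by Lemma~\ref{Weights} there is a unique $\omega$-set of
least weight among those included in $U$. We denote it by $U(\omega)$, and we
write $\cA(U)$ for the family of the sets $U(\omega)$, over all such $\omega$.
Two facts follow directly from the definition:
\begin{align}
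&\text{if $U(\omega)\subseteq W\subseteq U$, then $W(\omega)=U(\omega)$;}
  \label{eq:restrict}\tag{A}\\
&\text{if $A\in\cA(U)$ and $A\subsetneq X\subseteq U$ with $\delta(X)$ finite,
  then $w(A)<w(X)$.}\label{eq:grow}\tag{B}
\end{align}
Call a set $C$ \textbf{light} if $C=C(\omega)$ for some undominated edge-end
$\omega$.

\begin{lemma}\label{Nested}
For every $U\subseteq V$ the following hold.
\begin{enumerate}
\item\label{N1} The members of $\cA(U)$ are light regions.
\item\label{N2} Any two members of $\cA(U)$ are nested.
\item\label{N3} The members of $\cA(U)$ containing a given vertex can be listed
  as a finite or infinite sequence $A_0\subsetneq A_1\subsetneq\cdots$. If
  $\delta(U)$ is finite, then so is this sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{N1}) A set $A=U(\omega)$ is light by \eqref{eq:restrict}. Let $K$ be the
vertex set of a component of $G[A]$ containing a ray of $\omega$. Then
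$\delta(K)\subseteq\delta(A)$, so $K$ is an $\omega$-set with $w(K)\le w(A)$.
Hence $K=A$.

(\ref{N2}) Let $A=U(\alpha)$ and $B=U(\beta)$. Suppose that $\alpha$ lives in
$B$. Since $A\cup B$ is a $\beta$-set in $U$, we have $w(A\cup B)\ge w(B)$, and
so $w(A\cap B)\le w(A)$ by Lemma~\ref{Weights}(\ref{W2}). As $A\cap B$ is an
$\alpha$-set, it equals $A$. Thus $A\subseteq B$. Likewise $B\subseteq A$ if
$\beta$ lives in $A$. In the remaining case, $A\setminus B$ is an $\alpha$-set
and $B\setminus A$ is a $\beta$-set. Then $w(B\setminus A)\ge w(B)$, so
$w(A\setminus B)\le w(A)$, and therefore $A\setminus B=A$.

(\ref{N3}) By (\ref{N2}), the members in question form a chain, and by
\eqref{eq:grow} their weights strictly increase along it. So the chain is
well-ordered by inclusion, and boundary sizes do not decrease along it. These
sizes are at most $|\delta(U)|$, again by \eqref{eq:grow}. Both assertions
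therefore follow if each size $k$ occurs only finitely often.

Suppose instead that $B_0\subsetneq B_1\subsetneq\cdots$ are infinitely many
members with boundary size $k$, and let $X\subseteq U$ be their union. Each
edge of $\delta(X)$ lies in $\delta(B_i)$ for all large $i$. Hence
$|\delta(X)|\le k$, and so $\delta(X)\subseteq\delta(B_i)$ for some $i$. This
gives $w(X)\le w(B_i)$, contrary to \eqref{eq:grow}.
\end{proof}

In particular, if $\delta(U)$ is finite, then in any subfamily of $\cA(U)$ the
inclusion-maximal members are pairwise disjoint, and every member is included
in a maximal one.

\section{Proof of the main result}\label{sec:proof}

The nodes of our tree will be regions, and the next lemma supplies the
successors of a node $C$. Its first item will ensure that the undominated
edge-ends are displayed, its second that the decomposition is linked, and its
third that every vertex ends up in a bag.

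\begin{lemma}\label{Successors}
Let $C$ be a region, and let $S\subseteq C$ be finite and non-empty. Then there
is a family $\cD$ of pairwise disjoint light regions $D\subsetneq C$ such that:
\begin{enumerate}
\item\label{S1} each undominated edge-end that lives in $C$ lives in a member
  of $\cD$;
\item\label{S2} each member of $\cA(C)\setminus\{C\}$ is included in a member
  of $\cD$;
\item\label{S3} each $D\in\cD$ that meets $S$ satisfies $w(D)<w(C)$.
\end{enumerate}
\end{lemma}

\subsection{Finding the successors of a region}
We first distribute edge-ends over disjoint sets of finite boundary, with no
regard to the sizes of these boundaries.

\begin{lemma}\label{Cover}
For every $U\subseteq V$ there is a family $\cP$ of pairwise disjoint subsets
of $U$, each of finite boundary, such that every undominated edge-end $\omega$
for which $U$ includes an $\omega$-set lives in a member of $\cP$.
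\end{lemma}

\begin{proof}
By Zorn's lemma, there is a maximal set $Z\subseteq\bigcup\cA(U)$ that has at
most one vertex in each member of $\cA(U)$. For $z\in Z$, list the members
containing $z$ as $A^z_0\subsetneq A^z_1\subsetneq\cdots$ by
Lemma~\ref{Nested}(\ref{N3}). Let $\cP$ consist of the sets
\[
A^z_0,\quad A^z_1\setminus A^z_0,\quad A^z_2\setminus A^z_1,\quad\dots
\qquad(z\in Z).
\]
For $z\ne z'$, the nested sets $A^z_i$ and $A^{z'}_j$ are disjoint, since
neither contains both $z$ and $z'$. So the members of $\cP$ are pairwise
disjoint, and they have finite boundary.

Given $\omega$, pick $x\in U(\omega)$. Some $B\in\cA(U)$ contains both $x$ and
a vertex $z\in Z$: this is trivial if $x\in Z$, and follows from the maximality
of $Z$ otherwise. The sets $B$ and $U(\omega)$ meet, so one includes the other,
and the larger one is some $A^z_i$. Thus $\omega$ lives in $A^z_i$, and hence
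in one of the $i+1$ members of $\cP$ that partition this set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Successors}]
Apply Lemma~\ref{Cover} to $U:=C\setminus S$ to obtain $\cP$. Let $\cM$ consist
of those maximal members of $\cA(C)\setminus\{C\}$ that are included in no
member of $\cP$.

If $M\in\cM$ meets $P\in\cP$, then the connected graph $G[M]$ contains an edge
of $\delta(P)$, because $M\not\subseteq P$. The members of $\cM$ are pairwise
disjoint, so only finitely many of them meet $P$. Hence
$P':=P\setminus\bigcup\cM$ has finite boundary. Define
\[
\cD:=\cM\;\cup\;\bigcup_{P\in\cP}\{\text{maximal members of }\cA(P')\}.
\]
By Lemma~\ref{Nested}, this is a family of pairwise disjoint light regions.
Those in $\cM$ are proper subsets of $C$, and have smaller weight than $C$ by
\eqref{eq:grow}. All others avoid $S$, so they too are proper subsets of $C$.
In particular, (\ref{S3}) holds.

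For (\ref{S1}), let $\omega$ be undominated and live in $C$. Then
$C\setminus S$ includes an $\omega$-set, so $\omega$ lives in some $P\in\cP$.
Thus it lives either in one of the finitely many members of $\cM$ meeting $P$,
or in $P'$. In the second case it lives in the maximal member of $\cA(P')$ that
includes $P'(\omega)$.

For (\ref{S2}), let $A\in\cA(C)\setminus\{C\}$, and let $M\supseteq A$ be
maximal in $\cA(C)\setminus\{C\}$. If $M\in\cM$, we are done. Otherwise $M$ is
included in some $P\in\cP$ and is disjoint from all members of $\cM$. Then
$A\subseteq P'\subseteq C$, so $A\in\cA(P')$ by \eqref{eq:restrict}, and $A$ is
included in a maximal member of $\cA(P')$.
\end{proof}

\subsection{Assembling the decomposition}
Fix a vertex $r$ of $G$. For a region $C$, let $h(C)$ be the distance from $r$
to $C$ in $G$, and let $S_C$ be the set of vertices of $C$ at distance $h(C)$
from $r$. This non-empty set is finite: either it is $\{r\}$, or each of its
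vertices is incident with an edge of $\delta(C)$.

We define a rooted tree $T$ of regions level by level. Its root is $V$, and the
successors of a node $C$ are the members of a family $\cD_C$ obtained by
applying Lemma~\ref{Successors} to $C$ and $S_C$. The bag of the node $C$ is
\[
V_C:=C\setminus\bigcup\cD_C,
\]
and $\cV:=(V_C)_{C\in T}$.

Along a rooted ray $C_0C_1\dots$ of $T$, the numbers $h(C_n)$ do not decrease.
Whenever $h(C_{n+1})=h(C_n)$, the region $C_{n+1}$ meets $S_{C_n}$, so
$w(C_{n+1})<w(C_n)$ by Lemma~\ref{Successors}(\ref{S3}). As the weights are
well-ordered, this cannot happen for all large $n$. Therefore
$h(C_n)\to\infty$, and so
\begin{equation}\label{eq:empty}\tag{C}
\bigcap_{n\in\mathbb N}C_n=\emptyset
\quad\text{for every rooted ray $C_0C_1\dots$ of $T$.}
\end{equation}
The following three claims prove Theorem~\ref{Main}.

\begin{claim}
The pair $(T,\cV)$ is a rooted tree-cut decomposition of $G$ with
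$\bigcup_{D\ge C}V_D=C$ for every node $C$. In particular, it is componental
and has finite adhesion.
\end{claim}

\begin{proof}
The successors of a node are disjoint subsets of it. So the nodes containing a
given vertex $v$ form a path starting at the root, which is finite by
\eqref{eq:empty}. The last node $D$ of this path is the only node with
$v\in V_D$, and a node $C$ contains $v$ if and only if $C\le D$. This proves
the first assertion. The second follows since all nodes are regions.
\end{proof}

\begin{claim}
The set of undominated edge-ends of $G$ is displayed by $(T,\cV)$.
\end{claim}

\begin{proof}
Each undominated edge-end lives in $V$, and hence in a rooted ray by repeated
use of Lemma~\ref{Successors}(\ref{S1}).

Conversely, let $C_0C_1\dots$ be a rooted ray. Choose vertices $x_n\in C_n$
and, for each $n$, a path in $G[C_n]$ from $x_n$ to $x_{n+1}$. By
\eqref{eq:empty}, no vertex lies on infinitely many of these paths. Their union
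$H$ is therefore infinite, connected and locally finite, so it contains a ray.
Each $C_n$ contains all but finitely many vertices of $H$, so the edge-end
$\omega$ of this ray lives in every $C_n$. By \eqref{eq:empty}, $\omega$ is
undominated.

Suppose that $\omega'$ also lives in every $C_n$, and let $F\subseteq E$ be
finite. By \eqref{eq:empty}, some $C_n$ contains no endvertex of an edge in
$F$. Then $G[C_n]$ is a connected subgraph of $G-F$ containing tails of the
rays of both $\omega$ and $\omega'$. Hence $\omega'=\omega$.
\end{proof}

\begin{claim}
The decomposition $(T,\cV)$ is linked.
\end{claim}

\begin{proof}
Let $C_0<C_1<\dots<C_n$ be a path in $T$ with $n\ge1$, and put
$k:=\min_{1\le i\le n}|\delta(C_i)|$. As $C_n$ is not the root, it is light;
say $C_n=C_n(\omega)$. Then $\omega$ lives in every $C_i$. We show that
$A:=C_1(\omega)$ is one of $C_1,\dots,C_n$.

Let $i\in\{1,\dots,n\}$ be largest with $A\subseteq C_i$. By
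\eqref{eq:restrict} we have $A=C_i(\omega)$. If $i=n$, this says that $A=C_n$.
If $i<n$ and $A\ne C_i$, then $A$ is included in a successor of $C_i$ by
Lemma~\ref{Successors}(\ref{S2}). This successor is $C_{i+1}$, because the
$\omega$-sets $A$ and $C_{i+1}$ meet, and this contradicts the choice of $i$.
So $A=C_i$ in either case.

Now every set $X$ of finite boundary with $C_n\subseteq X\subseteq C_1$ is an
$\omega$-set in $C_1$. It thus satisfies $w(X)\ge w(A)=w(C_i)$, and hence
$|\delta(X)|\ge|\delta(C_i)|\ge k$. By Theorem~\ref{Menger}, there are $k$
edge-disjoint paths from $V\setminus C_1$ to $C_n$. On each of them, keep the
segment that begins with its first edge entering $C_1$ and ends with its first
edge entering $C_n$. These segments are $k$ edge-disjoint paths joining
$\delta(C_1)$ to $\delta(C_n)$.
\end{proof}

\end{document}
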